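\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\w}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Sharp bounds on Lagrangian widths via based loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The width of a closed Lagrangian $Q$ measures how large a symplectic ball can be if it meets $Q$ precisely in its real part. We prove that the width is at most twice the displacement energy whenever the homology of the based loop space of $Q$ vanishes in the degrees $1-\mu(A)$, where $A$ ranges over disk classes of positive area. The ambient manifold may be any closed or geometrically bounded semipositive symplectic manifold. The constant is optimal, and the hypothesis holds for every orientable aspherical Lagrangian. This halves the bounds of Borman--McLean and Faisal--Li and widens their range. Under the same hypothesis we prove the Barraud--Cornea inequality between width and Hofer distance. The main tool is a truncated Floer complex for a small Lagrangian disk at the center of the ball.
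\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{The width of a Lagrangian}

Let $Q^n$ be a closed connected Lagrangian in $(M^{2n},\w)$, and let $\bB^{2n}_R$ be the ball $\{\pi|z|^2\le R\}$ in $(\C^n,dx\wedge dy)$. Following Barraud--Cornea \cite{BC06,BC07}, a symplectic embedding $\iota:\bB^{2n}_R\to M$ is called \textbf{relative} to $Q$ when $\iota^{-1}(Q)$ is the real part of the ball. The \textbf{width} $w(Q;M)$ is the supremum of the $R$ for which such an embedding exists. If only balls that miss a second Lagrangian $Q'$ are allowed, we write $w(Q;M\setminus Q')$.

For a compactly supported Hamiltonian $G:[0,1]\times M\to\R$ with time-one map $\vp_G$, put $\|G\|=\int_0^1(\max G_t-\min G_t)\,dt$. The \textbf{displacement energy} and the \textbf{Hofer distance} are
\[
e(Q;M)=\inf\{\|G\|:\vp_G(Q)\cap Q=\emptyset\},\qquad
d(Q,Q')=\inf\{\|G\|:\vp_G(Q')=Q\}.
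\]
A conjecture of Barraud--Cornea on holomorphic curves \cite[Conjecture 3.15]{BC06} predicts the inequalities
\[
w(Q;M)\le 2\,e(Q;M)\qquad\text{and}\qquad w(Q;M\setminus Q')\le 2\,d(Q,Q').
\]
Dimitroglou Rizell \cite{Di15} showed that it fails in general, so the question is for which $Q$ these inequalities hold. Borman--McLean \cite[Theorem 1.1]{BM14} proved $w\le 4e$ when $M$ is a Liouville manifold and $Q$ is orientable and carries a metric of non-positive curvature.

\subsubsection{The method in brief}

As in \cite{BM14}, we replace $Q$ by a Hamiltonian generating the geodesic flow near $Q$, and we study its chords on an auxiliary Lagrangian $L$. In \cite{BM14}, $L$ is a properly embedded exact Lagrangian. Here $L$ is only a tiny disk in the imaginary part of the ball. A Floer curve needs energy almost $R/2$ to reach the edge of this disk, so below that energy $L$ has a Floer complex. This complex deforms the Morse complex of the based loop space $\Omega Q$. If $Q$ can be displaced with energy less than $R/2$, the constant loop becomes a boundary, and this forces $\Omega Q$ to have homology in certain degrees.

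\subsubsection{Sharp bounds on Lagrangian widths}

Throughout, $M$ is \textbf{tame}, meaning closed or geometrically bounded \cite{Si94}. It is also \textbf{semipositive}: no class in $\pi_2(M)$ has $\w>0$ and $3-n\le c_1<0$. This includes Liouville manifolds, closed monotone and Calabi--Yau manifolds, and all closed symplectic manifolds of dimension at most six.

Call a field $\F$ \textbf{admissible} if it has characteristic two or if $Q$ is spin. Let $\mu$ be the Maslov class of $Q$. Our hypothesis is that, for some admissible field,
\begin{equation}\label{e:hyp}
H_{1-\mu(A)}(\Omega Q;\F)=0\quad\text{for all $A\in\pi_2(M,Q)$ with $\w(A)>0$.}
\end{equation}

\begin{thm}\label{t:main}
If $M$ is tame and semipositive and $Q\subset M$ satisfies \eqref{e:hyp}, then
\[
w(Q;M)\le 2\,e(Q;M).
\]
In particular this holds for every closed orientable aspherical Lagrangian.
\end{thm}

\begin{thm}\label{t:hofer}
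Under the same hypotheses, every Lagrangian $Q'$ that is Hamiltonian isotopic to $Q$ satisfies
\[
w(Q;M\setminus Q')\le 2\,d(Q,Q').
\]
\end{thm}

Both theorems are immediate from the next one, which makes no assumption on the topology of $Q$.

\begin{thm}\label{t:general}
Let $M$ be tame and semipositive. Let $\iota:\bB^{2n}_R\to M$ be relative to $Q$, and let $G$ be a compactly supported Hamiltonian with $2\|G\|<R$. Suppose that $\vp_G^{-1}(Q)$ is disjoint from $Q$ or disjoint from the image of $\iota$. Then for each admissible field $\F$ there is a class $A\in\pi_2(M,Q)$ with
\[
0<\w(A)\le\|G\|\qquad\text{and}\qquad H_{1-\mu(A)}(\Omega Q;\F)\ne0 .
\]
\end{thm}

\begin{cor}\label{c:cases}
Theorems~\ref{t:main} and~\ref{t:hofer} apply in each of the following cases.
\begin{enumerate}
\item[(i)] $Q$ is orientable and $H_{\mathrm{odd}}(\Omega Q;\Z/2)=0$. Examples are orientable manifolds whose universal cover is contractible, or is homotopy equivalent to a product or a wedge of odd-dimensional spheres.
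\item[(ii)] $Q$ is spin and $\pi_{2j}(Q)\otimes\mathbb{Q}=0$ for all $j\ge1$. Examples are the compact connected Lie groups.
\item[(iii)] $\mu=0$ and $\pi_2(Q)=0$.
\item[(iv)] $\mu(A)\ge2$ whenever $\w(A)>0$, for instance if $Q$ is monotone with minimal Maslov number at least two.
\item[(v)] For some metric and base point, all geodesic loops are non-degenerate and none has Morse index of the form $1-\mu(A)$.
\end{enumerate}
\end{cor}

Case (v), with non-degeneracy made explicit, is the extension that Borman--McLean proposed in \cite[(1.2)]{BM14}.

\subsubsection{Optimality and flexibility}

The constant $2$ cannot be lowered, and the topological hypothesis cannot be dropped. Using the Lagrangian caps of \cite{EEMS13} and \cite{Lin16}, Dimitroglou Rizell \cite{Di15} found Lagrangians of infinite width: copies of $S^1\times S^{2j}$ in $\C^{2j+1}$ for $j\ge1$, and non-orientable surfaces in $\C^2$. Those surfaces are aspherical, so orientability is needed in the last sentence of Theorem~\ref{t:main}. Together with these examples, our bound settles two families of manifolds completely.

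\begin{cor}\label{c:sharp}\leavevmode
\begin{enumerate}
\item[(i)] For any closed connected $F$ and any round circle $C\subset\C$, the Lagrangian $C\times F\subset\C\times T^*F$ has $w=2e$.
\item[(ii)] A closed orientable prime $3$-manifold satisfies $w\le2e$ for all of its Lagrangian embeddings in tame $6$-manifolds if and only if it is not $S^1\times S^2$.
\item[(iii)] A product $S^1\times S^{n_1}\times\dots\times S^{n_j}$ with all $n_i\ge1$ satisfies $w\le2e$ for all of its Lagrangian embeddings in tame semipositive manifolds if and only if all the $n_i$ are odd.
\end{enumerate}
\end{cor}

A Lagrangian with an exact cap has infinite width \cite{Di15}. So Theorem~\ref{t:main} also excludes exact caps for displaceable Lagrangians in Liouville manifolds that satisfy \eqref{e:hyp}.

\subsubsection{Earlier width bounds}

The two inequalities are known for weakly exact and for monotone Lagrangians, through work of Barraud--Cornea \cite{BC07}, Albers \cite{Al05}, Biran--Cornea \cite{BiC09} and Charette \cite{Ch12}. Charette \cite{Ch15} also treated orientable surfaces. For non-monotone Lagrangians of higher dimension, the closest results after \cite{BM14} are the following two. Both build on Fukaya's idea \cite{Fu06} of regarding holomorphic disks as chains of loops.

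Faisal--Li \cite[Corollary 16]{FL26} proved $w\le4e$ for aspherical spin Lagrangians in Liouville domains with $c_1=0$. They also bound the width by Gutt--Hutchings capacities, an estimate of a different type that we do not address.

S.~Li \cite[Theorem 1.6]{Li26} showed that a closed spin Lagrangian in $\C^n$ which is not uniruled has odd-degree homology in its based loop space. The parity criterion behind Corollary~\ref{c:cases}(i) and (ii) is therefore his in that setting, where he obtains holomorphic disks. Theorem~\ref{t:general} goes further in that it allows general ambient manifolds and non-spin or non-orientable $Q$, and it covers the Hofer distance between intersecting Lagrangians.

\subsection{An overview of the proof}

Section~\ref{s:floer} constructs the Floer complex of the disk $L$. Its generators are geodesic loops at the center of the ball, each with a capping class $A\in\pi_2(M,Q)$. The differential splits as $d_0+d_1$, where $d_0$ computes $H_*(\Omega Q)$ and $d_1$ lowers the area of $A$ by a definite amount. This filtration adapts the Liouville filtration of \cite{BM14}. The use of a Hamiltonian to stand for $Q$ goes back to Viterbo \cite{Vi90}, and working below an energy threshold goes back to Chekanov \cite{Che98}.

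The Hamiltonian $G$ provides a primitive of the constant loop. In Section~\ref{s:proof} we suppose that the relevant homology groups vanish, and we lower the areas occurring in this primitive until it is a primitive for $d_0$ alone. That is impossible.

Section~\ref{s:estimates} proves the two a priori estimates that make the complex well defined. One keeps the boundary of a curve away from the edge of $L$ and is the source of the constant $2$. The other bounds the lengths of the geodesics that can occur. Section~\ref{s:energy} constructs the primitive.

\subsection{Further discussion}

We prove the width inequalities predicted by Barraud--Cornea, but we do not produce their holomorphic curves for every almost complex structure. Semipositivity enters only in the treatment of sphere bubbles, and we make no claim without it. Apart from the families in Corollary~\ref{c:sharp}, we do not determine exactly which manifolds always satisfy $w\le2e$. A first case left open is the connected sum of two orientable aspherical $3$-manifolds.

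\section{The Floer complex of a small Lagrangian disk}\label{s:floer}

Fix the data of Theorem~\ref{t:general}, and write $a=\|G\|$ and $\vp=\vp_G$. After decreasing $R$ slightly, $\iota$ extends to a larger relative ball. We identify $\bB^{2n}_R$ with its image $B$, with coordinates $z=x+iy$ and center $q_0$. The two cases of the theorem are
\[
\text{Case I: }\ \vp^{-1}(Q)\cap Q=\emptyset,\qquad\qquad
\text{Case II: }\ \vp^{-1}(Q)\cap B=\emptyset .
\]
Fix $E_0$ with $a<E_0<R/2$. Our sign convention is $\w(X_H,\cdot)=-dH$, and homology has coefficients in $\F$.

\subsection{Preliminary choices and Floer data}

\subsubsection{Confining curves to a disk}

A compatible almost complex structure $J$ is \textbf{$\eps$-standard} on $B$ if
\[
|v|\,|Jv|<(1+\eps)\,\w(v,Jv)
\]
for all non-zero vectors $v$ tangent to $B$, where the norms are Euclidean. This is an open condition, and the standard structure satisfies it. For small $\sigma$ and $\delta$ put
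\[
L=\{iy:|y|<\sigma\}\subset B,\qquad W=\{z\in B:|y|\le\delta\}.
\]

\begin{lem}\label{l:confine}
There are $\eps,\sigma_0>0$ such that for each $\sigma\in(0,\sigma_0]$ there is $\delta\in(0,\sigma/8)$ with the following properties.
\begin{enumerate}
\item[(a)] Let $S$ be a compact Riemann surface with piecewise smooth boundary, and let $v:S\to M$ be smooth with $v(\del S)\subset L\cup W\cup(M\setminus B)$. Suppose that on $v^{-1}(B\setminus W)$ the map $v$ is holomorphic for a domain-dependent $\eps$-standard structure, and has symplectic area at most $E_0$. Then every boundary arc that is mapped into $L$ and meets $W$ stays in $\{|y|\le\sigma/2\}$.
\item[(b)] If $J$ is $\eps$-standard on $B$, then every non-constant $J$-holomorphic disk with boundary on $L$, or sphere meeting $L$, has area greater than $E_0$.
\end{enumerate}
\end{lem}

The proof is in Section~\ref{s:confine}. Fix $\eps$ and $\sigma_0$ as in the lemma.

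\subsubsection{The almost complex structure}

Identify a neighborhood of $Q$ with a neighborhood of the zero section in $(T^*Q,d\lambda)$, $\lambda=p\,dq$, in such a way that $(q,p)=(x,-y)$ near $B\cap Q$. This is the relative Weinstein theorem; see the proof of \cite[Proposition 1.8]{BM14}.

Choose a metric $g$ on $Q$ that is $C^1$-close to the Euclidean metric on $B\cap Q$, and for which all geodesic loops at $q_0$ are non-degenerate. The latter property is generic \cite{BG10}. Put $r=|p|_g$ and $\cN_c=\{r\le c\}$, and let $\hat J$ be the Sasaki almost complex structure of $g$. Off the zero section, with $\alpha=\lambda/r$, we have $|\alpha|=1$ and
\begin{equation}\label{e:sasaki}
\w=dr\wedge\alpha+r\,d\alpha,\qquad \lambda\circ\hat J=r\,dr,\qquad \alpha(X_r)=1,\qquad d\alpha(X_r,\cdot)=0 .
\end{equation}
Both summands of $\w$ are non-negative on $\hat J$-complex lines.

For the Euclidean metric, $\hat J$ is the standard structure. So for small $c$ there is a compatible $J$ on $M$ that equals $\hat J$ on $\cN_c$, is $\eps$-standard on $B$, and is geometrically bounded at infinity. Our Hamiltonians are constant outside a fixed compact set. By monotonicity \cite{Si94}, all curves of energy at most $E_0$ considered below, with their bubbles, stay in a fixed compact set.

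Every non-constant holomorphic sphere leaves the exact region $\cN_c$. By semipositivity, after a small perturbation of $J$ outside $\cN_c$, no sphere of area at most $E_0$ in that compact set has negative Chern number. By Gromov compactness this persists for structures $C^\infty$-close to $J$; see \cite[Section 6.4]{MS12}.

Monotonicity also gives $\hbar>0$ with the following property. Suppose a curve crosses the shell $\{c/2\le r\le c\}$, has no boundary in it, and is holomorphic there for a domain-dependent structure close to $J$. Then its area in the shell is at least $2\hbar$.

\subsubsection{The Hamiltonian and its chords}

Choose $\sigma\le\sigma_0$ so small that $L\subset\cN_{c/4}$, and take $\delta$ from Lemma~\ref{l:confine}. The disk $L$ lies in the cotangent fiber over $q_0$. Next choose $0<\rho<c/8$ such that $\cN_{2\rho}\cap B\subset W$ and
\begin{equation}\label{e:rho}
\vp^{-1}(\cN_{2\rho})\cap\cN_{2\rho}=\emptyset\ \text{ in Case I},\qquad
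\vp^{-1}(\cN_{2\rho})\cap B=\emptyset\ \text{ in Case II}.
\end{equation}
Let $H:M\to[0,\infty)$ be a non-decreasing function of $r$ that equals $r^2/2$ on $\cN_\rho$ and is constant outside $\cN_{2\rho}$.

We use the Hamiltonian $NH$, where $N\ge4/\rho$ is a large number to be chosen last. A time-one chord $\gamma$ of $NH$ with ends on $L$ is \textbf{short} if it lies in $\{r<\rho/2\}$. Short chords are non-degenerate. They correspond to the geodesic loops at $q_0$ of length $\ell(\gamma)=Nr<N\rho/2$, and we write $m(\gamma)$ for the Morse index of the loop. For every other chord we set $\ell(\gamma)=N\rho/2$.

A \textbf{capping} of a short chord is a class $A\in\pi_2(M,Q,q_0)$ whose boundary is the class of the corresponding loop. The \textbf{degree} and the \textbf{action} of a capped chord are
\[
|\gamma,A|=m(\gamma)+\mu(A),\qquad \cA(\gamma,A)=-\frac{\ell(\gamma)^2}{2N}-\w(A).
\]
The action is $\int NH\,dt-\int\gamma^*\lambda-\w(A)$. We denote by $\one$ the constant chord at $q_0$ with the trivial capping.

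\subsubsection{Floer strips}

Let $(J_t)_{t\in[0,1]}$ be a generic family, $C^\infty$-close to $J$ and equal to $\hat J$ on $\{\rho/2\le r\le\rho\}$. The required closeness may depend on $N$. A \textbf{strip} is a solution of
\[
u:\R\times[0,1]\to M,\qquad \del_su+J_t(\del_tu-NX_H)=0,\qquad u(\R\times\{0,1\})\subset L,
\]
that converges to short chords $\gamma_\pm$ as $s\to\pm\infty$.

The pair $(\cN_c,L)$ retracts to $(Q,q_0)$. So gluing $u$ to a capping $A_+$ of $\gamma_+$ gives a capping $A_-$ of $\gamma_-$. The energy and the Fredholm index are
\begin{equation}\label{e:strip}
\begin{aligned}
E(u)&=\int|\del_su|^2\,ds\,dt=\cA(\gamma_-,A_-)-\cA(\gamma_+,A_+),\\
\operatorname{ind}(u)&=|\gamma_+,A_+|-|\gamma_-,A_-|.
\end{aligned}
\end{equation}
The index formula is \cite[Proposition 4.9]{BM14}, where orientability is used only for the reduction modulo two.

\subsection{Compactness}

Chords that are not short may be degenerate. The next lemma, proved in Section~\ref{s:length}, lets us avoid them.

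\begin{lem}\label{l:length}
For each $N$ there are $C^1$-continuous functionals $\cB_k$, $0\le k\le N$, on paths $\zeta:[0,1]\to M$ with ends on $L$, with the following properties. Norms are taken for a domain-dependent structure $J_z$ sufficiently close to $J$.
\begin{enumerate}
\item[(a)] Every chord $\gamma$ of $NH$ has $\cB_N(\gamma)\ge\ell(\gamma)-1$. Short chords have $\cB_N(\gamma)\le\ell(\gamma)$.
\item[(b)] $\cB_k(\zeta)\le k\rho+2\|\dot\zeta-kX_H\|_{L^2}$.
\item[(c)] Let $k(s)$ be non-increasing, and let $u$ solve $\del_su+J_z(\del_tu-k(s)X_H)=0$ on $[s_0,s_1]\times[0,1]$ with boundary on $L$. Then
\[
\cB_{k(s_0)}(u(s_0,\cdot))\le\cB_{k(s_1)}(u(s_1,\cdot))+\frac8\rho\int\big(|\del_su|^2+|k'|\,H(u)\big)\,ds\,dt .
\]
\end{enumerate}
\end{lem}

Put $\kappa=1+8E_0/\rho$. This number does not depend on $N$.

\begin{prop}\label{p:compact}
Suppose $\ell(\gamma_+)+\kappa<N\rho/2$. Every strip of energy at most $E_0$ with positive end $\gamma_+$ has $\ell(\gamma_-)\le\ell(\gamma_+)+\kappa$. Such strips of index one form a finite set modulo translation. Those of index two form, modulo translation, a one-manifold that is compactified by once-broken strips with a short chord in the middle.
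\end{prop}

\begin{proof}
A strip is holomorphic over $B\setminus W$, and its area there is at most its energy. Cut off both ends at slices that are mapped into $\cN_\rho$, and apply Lemma~\ref{l:confine}(a). The boundary then stays in a compact subset of $L$, so Gromov--Floer compactness applies. Lemma~\ref{l:confine}(b) excludes bubbling at the boundary.

By Lemma~\ref{l:length}, every slice has $\cB_N\le\ell(\gamma_+)+8E_0/\rho$. Hence every chord that is a limit of slices has $\ell\le\ell(\gamma_+)+\kappa$. It is therefore short and non-degenerate. This applies to $\gamma_-$ and to every chord at which a sequence of strips breaks.

The rest is the usual transversality argument for semipositive manifolds \cite{FHS95,HS95}. Every strip enters $\{r<\rho/2\}$ and every non-constant sphere leaves $\cN_c$, so the constraint on $J_t$ does not obstruct it. All bubbles have $c_1\ge0$. For generic $J_t$, spheres with $c_1\le1$ miss the short chords, and meeting a sphere with $c_1=0$ is a condition of codimension two on strips. So no spheres appear in limits of strips of index at most two.
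\end{proof}

\subsection{The complex and its area filtration}

\begin{lem}\label{l:gap}
Let $u$ be a strip with $\ell(\gamma_+)^2\le2N\hbar$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $u$ lies in $\cN_\rho$, $A_-=A_+$, and $\ell(\gamma_-)\le\ell(\gamma_+)$;
\item[(ii)] $\w(A_-)\le\w(A_+)-\hbar$.
\end{enumerate}
\end{lem}

\begin{proof}
If $u$ leaves $\cN_c$, then $E(u)\ge2\hbar$, and \eqref{e:strip} gives (ii). Otherwise $A_-=A_+$, and \eqref{e:strip} gives $\ell(\gamma_-)\le\ell(\gamma_+)$.

To see that $u$ then lies in $\cN_\rho$, we use the integrated maximum principle of \cite[Lemma 7.2]{AbS10}. Let $r_1\in(\rho/2,\rho)$ be a regular value of $r\circ u$, also along the boundary. The set $S=\{r\circ u\ge r_1\}$ is compact. Let $\del_1S$ be the part of its boundary where $r\circ u=r_1$. On the rest of $\del S$, both $u^*\lambda$ and $dt$ vanish. Thus $\int_{\del_1S}dt=0$, while $H$ and $\lambda(X_H)$ are constant along $\del_1S$. By Stokes' theorem,
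\[
\int_S|\del_su|^2=\int_{\del_1S}\big(u^*\lambda-NH(u)\,dt\big)=\int_{\del_1S}\lambda(du-NX_H\,dt).
\]
By \eqref{e:sasaki} and the Floer equation, the last integrand is $-r_1$ times the inward derivative of $r\circ u$. It is therefore non-positive, so $\del_su=0$ on $S$. The bounded open set $\{r\circ u>r_1\}$ is then invariant under translation in $s$, and so it is empty.
\end{proof}

Given a number $\ell_*$, call $N$ \textbf{large for $\ell_*$} if
\[
\ell_*+2\kappa<N\rho/2\qquad\text{and}\qquad(\ell_*+\kappa)^2<2N\min(\hbar,E_0-a).
\]
For such $N$, let $C^\ell$ be the graded $\F$-vector space of finite sums of capped chords $(\gamma,A)$ with
\[
\ell(\gamma)\le\ell\qquad\text{and}\qquad 0\le\w(A)\le a .
\]
For $\ell\le\ell_*+\kappa$, define $d:C^\ell\to C^{\ell+\kappa}$ by sending $(\gamma_+,A_+)$ to the sum of the negative ends $(\gamma_-,A_-)$ of the strips of index one, taken modulo translation. Terms with $\w(A_-)<0$ are discarded. If $\F$ does not have characteristic two, the strips are counted with the signs given by the spin structure on $L$ \cite[Section 11]{Se08}.

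By \eqref{e:strip}, the strips that are counted have energy at most $a+\ell(\gamma_+)^2/2N<E_0$. So Proposition~\ref{p:compact} shows that $d$ is well defined. By Lemma~\ref{l:gap},
\[
d=d_0+d_1,
\]
where $d_0$ counts the strips in $\cN_\rho$ and preserves $A$, and $d_1$ lowers $\w(A)$ by at least $\hbar$. Since $\w(A)$ never increases along a strip, the middle chord of a broken strip between two generators is again a generator. Counting the ends of the index two moduli spaces gives
\begin{equation}\label{e:dd}
d\circ d=0\quad\text{on }C^{\ell_*}.
\end{equation}

\subsubsection{Comparison with the loop space}

Let $\Omega^\ell\subset\Omega Q$ be the set of $W^{1,2}$ loops at $q_0$ with $\int|\dot q|^2\le\ell^2$. Let $\Omega^\ell_A$ be its part in the homotopy class $\del A$, and let $C^\ell_A\subset C^\ell$ be spanned by the generators with capping $A$.

We use the theorem of Abbondandolo--Schwarz \cite[Theorem 3.1]{AS06}; see \cite{APS08} for general closed $Q$. It concerns the Floer complex of $T^*_{q_0}Q\subset T^*Q$ for the Hamiltonian $Nr^2/2$ and a generic almost complex structure uniformly close to $\hat J$. This complex is chain isomorphic to the Morse complex of the energy on $\Omega Q$. The isomorphism respects degrees, homotopy classes and the filtrations by length. When $Q$ is spin, their signs agree with ours, because the spin structure of $L$ extends over the vertical bundle of $T^*Q$; compare the corrigendum to \cite{AS06}.

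\begin{prop}\label{p:local}
For $\ell\le\ell_*$ and $0\le\w(A)\le a$ there are isomorphisms
\[
H_j(C^\ell_A,d_0)\cong H_{j-\mu(A)}(\Omega^\ell_A)
\]
that commute with increasing $\ell$. The generator $\one$ is not a $d_0$-boundary.
\end{prop}

\begin{proof}
Extend $J_t|_{\cN_\rho}$ to $T^*Q$ by $\hat J$, perturbing outside $\cN_\rho$ if necessary. The maximum principle in the proof of Lemma~\ref{l:gap} confines the strips of $Nr^2/2$ between short chords to $\cN_\rho$. They are thus exactly the strips counted by $d_0$, and the theorem just quoted applies. The chord $\one$ spans the lowest level of the length filtration. It corresponds to the constant loop, whose class in $H_0$ is non-zero.
\end{proof}

The Hamiltonian $G$ enters through the following statement, proved in Section~\ref{s:energy}.

\begin{prop}\label{p:primitive}
There are numbers $\ell_0$ and $N_0$ with the following property. If $\ell_*\ge\ell_0$, and $N\ge N_0$ is large for $\ell_*$, then there is $Y\in C^{\ell_0}$ of degree one with $dY=\one$.
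\end{prop}

\section{Proving the width bounds}\label{s:proof}

\subsection{Lowering the area of a primitive}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Suppose, for a contradiction, that $H_{1-\mu(A)}(\Omega Q)=0$ whenever $0<\w(A)\le a$.

Each $H_*(\Omega^\ell)$ is finite dimensional, and their direct limit is $H_*(\Omega Q)$. So there is $\Lambda(\ell)\ge\ell$ such that any class in $H_*(\Omega^\ell)$ that vanishes in $H_*(\Omega Q)$ already vanishes in $H_*(\Omega^{\Lambda(\ell)})$. The function $\Lambda$ depends only on $g$, $q_0$ and $\F$. Starting from the number $\ell_0$ of Proposition~\ref{p:primitive}, put
\[
\ell_{j+1}=\Lambda(\ell_j)+\kappa,\qquad a_j=\max(a-j\hbar,0),\qquad j_*=\lceil a/\hbar\rceil,\qquad\ell_*=\ell_{j_*}.
\]
None of these numbers depends on $N$. Now fix $N\ge N_0$ that is large for $\ell_*$.

We construct $Y_j\in C^{\ell_j}$ of degree one, for $0\le j\le j_*$, such that $dY_j=\one$ and all cappings in $Y_j$ have area at most $a_j$. Proposition~\ref{p:primitive} provides $Y_0$.

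Given $Y_j$ with $j<j_*$, consider one of its finitely many components $Y_{j,A}\in C^{\ell_j}_A$ with $\w(A)>a_{j+1}$. Neither $\one$ nor $d_1Y_j$ has a component in the class $A$. Hence $d_0Y_{j,A}=0$. By Proposition~\ref{p:local}, this cycle represents a class in $H_{1-\mu(A)}(\Omega^{\ell_j}_A)$. That class vanishes in $H_*(\Omega Q)$ by assumption. So $Y_{j,A}=d_0Z_A$ for some $Z_A\in C_A^{\Lambda(\ell_j)}$ of degree two. Set
\[
Y_{j+1}=Y_j-\sum_A dZ_A\ \in\ C^{\ell_{j+1}} .
\]
Then $dY_{j+1}=\one$ by \eqref{e:dd}. The components of area greater than $a_{j+1}$ have been cancelled, and the new terms $d_1Z_A$ have area at most $a_j-\hbar$. This completes the induction.

All cappings in $Y_{j_*}$ have area zero, so $d_1Y_{j_*}=0$. Thus $d_0Y_{j_*}=\one$, which contradicts Proposition~\ref{p:local}.
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{c:cases}]
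In (i) and (ii), $Q$ is orientable, so $1-\mu(A)$ is odd. Every component of $\Omega Q$ is homotopy equivalent to the loop space of the universal cover. The loop space of a wedge of simply connected odd spheres has as its homology a tensor algebra on even generators, and products are handled by the K\"unneth formula. In (ii), the rational homology of a component is the enveloping algebra of $\pi_*(\Omega Q)\otimes\mathbb{Q}$ \cite{MM65}, which lies in even degrees. In (iii), the first homology of a component is $\pi_2(Q)=0$. In (iv), the degree $1-\mu(A)$ is negative. Case (v) follows from Morse theory over $\Z/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:sharp}]
The zero section of $T^*F$ has infinite width, as one sees by scaling the fibers. A ball lies in the product of two lower-dimensional balls of the same capacity. So multiplying by this zero section does not decrease the width. It does not increase the displacement energy, since a displacing Hamiltonian can be cut off away from the zero section.

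For (i), let $C$ enclose area $1$, so that $e\le1$. Any disk of area $R<2$ embeds relative to $C$, with one half inside and one half outside. Hence $w\ge2$. The opposite bound $w\le2e$ is Corollary~\ref{c:cases}(iv).

For (ii), a prime orientable $3$-manifold other than $S^1\times S^2$ is irreducible. Its universal cover is contractible or a homotopy $3$-sphere, so Corollary~\ref{c:cases}(i) applies. The exception is the example in \cite{Di15}.

For (iii), use Corollary~\ref{c:cases}(i) if all the $n_i$ are odd. If some $n_i$ is even, multiply the example $S^1\times S^{n_i}\subset\C^{n_i+1}$ of \cite{Di15} by the zero section for the remaining factors.
\end{proof}

\section{Two a priori estimates}\label{s:estimates}

\subsection{Curves cannot reach the edge of the disk}\label{s:confine}

We adapt the isoperimetric proof of monotonicity. On $B$ we use the primitive $\lambda=-y\,dx$, which vanishes on both $\R^n$ and $i\R^n$. A closed curve of Euclidean length $l$ in $\C^n$ satisfies $\int\lambda\le l^2/4\pi$. By reflection, an arc with both ends on $\R^n$, or both ends on $i\R^n$, satisfies
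\begin{equation}\label{e:iso}
\int\lambda\le l^2/2\pi .
\end{equation}
The map $(x,y)\mapsto(x,\,y-\delta'y/|y|)$ is $1$-Lipschitz on $\{|y|\ge\delta'\}$. It sends $\{|y|=\delta'\}$ to $\R^n$ and moves $y$ by $\delta'$. So an arc in $\{|y|\ge\delta'\}$ with both ends on $\{|y|=\delta'\}$ satisfies
\begin{equation}\label{e:iso2}
\int\lambda\le l^2/2\pi+\delta' l .
\end{equation}
Both inequalities extend to finite unions of such arcs and closed curves, with $l$ the total length.

Consider a curve that is holomorphic for $\eps$-standard structures. Its Euclidean area form is at most $1+\eps$ times its symplectic area form. Fix a center in $B$. Let $V(\nu)$ be the symplectic area of the curve within distance $\nu$ of the center, and let $l(\nu)$ be the length of its slice at distance $\nu$. The coarea formula gives $V'\ge l/(1+\eps)$ almost everywhere. Suppose that $V>0$ and $l\ge\sqrt{2\pi V}/(1+\eps)$ almost everywhere on $(\nu_1,\nu_2)$. Integrating the derivative of the monotone function $\sqrt V$ then gives
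\begin{equation}\label{e:mono}
V(\nu_2)\ge\frac{\pi(\nu_2-\nu_1)^2}{2(1+\eps)^4}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:confine}]
Let $\nu_0=\sqrt{R/\pi}$ be the radius of $B$. Since $E_0<R/2$, we can choose $0<\eps\le1$ and $0<\sigma_0<\nu_0$ with
\begin{equation}\label{e:choice}
\frac{\pi(\nu_0-\sigma_0)^2}{2(1+\eps)^4}>E_0 .
\end{equation}

For (b), use the center $q_0$. For $\nu>\sigma$ we have $V(\nu)>0$, and the regular slices are closed curves. Stokes' theorem gives $V\le l^2/4\pi$. Now \eqref{e:mono} and \eqref{e:choice} give $V(\nu_0)>E_0$.

For (a), put $V_0=\pi(\sigma/8)^2/(2(1+\eps)^4)$. Choose $0<\eta<\min(\sigma/8,V_0)$ so small that
\begin{equation}\label{e:eta}
\sqrt{2\pi(V-\eta)}-\pi\eta\ge\frac{\sqrt{2\pi V}}{1+\eps}\quad\text{for all }V\ge V_0 .
\end{equation}
Then choose $0<\delta<\eta$ with $\eta\log(\eta/\delta)>2E_0$. Suppose that a boundary arc as in the statement leaves $\{|y|\le\sigma/2\}$.

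\emph{Step 1: some area near $L$.} The arc has a point where $dv\ne0$ and whose image $iy_0$ satisfies $\sigma/4<|y_0|<\sigma/2$. The ball of radius $\sigma/8$ about $iy_0$ lies in $\{|z|<\sigma,\ |y|>\eta\}$. In it, $v$ is holomorphic and has boundary only on $i\R^n$. With center $iy_0$, Stokes' theorem and \eqref{e:iso} give $0<V\le l^2/2\pi$. By \eqref{e:mono}, this small ball contains area at least $V_0$.

\emph{Step 2: a good level.} The Euclidean area of $v$ in $B\setminus W$ is at most $2E_0$. By the coarea formula and the choice of $\delta$, there is a regular level $\delta'\in(\delta,\eta)$ such that the part of $v$ in $B\cap\{|y|=\delta'\}$ has length at most $\eta/\delta'$. The integral of $|\lambda|$ over this part is at most $\eta$.

\emph{Step 3: growth.} Now use the center $q_0$, and define $V$ and $l$ using only the part of $v$ in $\{|y|\ge\delta'\}$. For $\sigma<\nu<\nu_0$, Step 1 gives $V(\nu)\ge V_0$. For almost every such $\nu$, the boundary of the region defining $V(\nu)$ has three parts. The part on $L$ contributes nothing to $\int\lambda$. The part in $\{|y|=\delta'\}$ contributes at most $\eta$. The slice $\{|z|=\nu\}$ misses $L$, so it consists of closed curves and of arcs with ends on $\{|y|=\delta'\}$. By Stokes' theorem and \eqref{e:iso2},
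\[
V\le\frac{l^2}{2\pi}+\eta l+\eta\le\frac{(l+\pi\eta)^2}{2\pi}+\eta .
\]
By \eqref{e:eta}, $l\ge\sqrt{2\pi V}/(1+\eps)$. So \eqref{e:mono} and \eqref{e:choice} give $V(\nu_0)>E_0$, a contradiction.
\end{proof}

\subsection{Bounding the lengths of chords}\label{s:length}

The following estimate is in the spirit of the reverse isoperimetric inequality for holomorphic curves \cite{Du16}. It takes over the role of the cotangent action bound in \cite[Section 4.2]{BM14}.

\begin{proof}[Proof of Lemma~\ref{l:length}]
Choose a smooth function $h:[0,\infty)\to[0,1]$, compactly supported in $(0,\rho)$, with $h=1$ on $[1/N,\rho/2]$ and $h'\ge-4/\rho$. Put
\[
\theta=h(r)\,\alpha,\qquad\Phi(r)=\int_0^rh,\qquad f(r)=\Phi(r)-rh(r).
\]
Extend $\theta$ by zero, and $\Phi$ and $f$ by constants, to all of $M$. Note that $\theta|_L=0$. On $\cN_\rho$ we have $X_H=rX_r$ and $f'=-rh'\le4r/\rho$. With \eqref{e:sasaki}, this gives
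\[
\theta(X_H)=rh,\qquad d\theta(\cdot,X_H)=-df,\qquad f\le\tfrac4\rho H .
\]
Moreover $d\theta=h'\,dr\wedge\alpha+h\,d\alpha$ is at least $-\frac4\rho\w$ on $\hat J$-complex lines. So for $J_z$ close enough to $J$ we have $|\theta|\le2$ and
\[
d\theta(v,J_zv)\ge-\tfrac8\rho\,|v|^2 .
\]
Define
\[
\cB_k(\zeta)=k\int_0^1f(\zeta)\,dt+\int\zeta^*\theta
=\int_0^1\big(k\,\Phi(\zeta)+\theta(\dot\zeta-kX_H)\big)\,dt .
\]
The second expression proves (b), since $\Phi\le\rho$. On a chord of $NH$ it equals $N\Phi(r)$, which proves (a).

For (c), substitute $\del_tu=J_z\del_su+kX_H$ and use $\theta|_L=0$:
\begin{align*}
\frac{d}{ds}\cB_{k(s)}(u(s,\cdot))
&=\int_0^1\big(k'f(u)+k\,df(\del_su)+d\theta(\del_su,\del_tu)\big)\,dt\\
&=\int_0^1\big(k'f(u)+d\theta(\del_su,J_z\del_su)\big)\,dt\\
&\ge-\frac8\rho\int_0^1\big(|k'|\,H(u)+|\del_su|^2\big)\,dt .
\end{align*}
Integrating from $s_0$ to $s_1$ gives the claim.
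\end{proof}

\section{A primitive from the Hofer energy}\label{s:energy}

We prove Proposition~\ref{p:primitive} by deforming the equation that defines the unit into one without solutions. This is a variant of the standard argument for energy-capacity inequalities. The new difficulty is that a solution need not be holomorphic in $B\setminus W$ where $G$ acts, so Lemma~\ref{l:confine} does not apply directly. We surround that part of the domain by segments that are forced to map close to $Q$.

\subsection{A family of Floer equations}

Put $I_j=[j/9,(j+1)/9]$. Reparametrize time so that $G_t$ is supported in the interior of $I_3$. This changes neither $\vp$ nor $\|G\|$. The flow $\vp^t$ of $G$ is then the identity for $t\le3/9$ and equals $\vp$ for $t\ge4/9$.

Let $T\ge3$ and $b\ge1$ be large constants, to be fixed in Section~\ref{s:barriers}. Let $\Sigma\subset\C$ be a closed convex domain with smooth boundary that agrees with $\{0\le t\le1\}$ for $s\le5T$ and is bounded on the right. We use the following subsets, shown in Figure~\ref{f:domain}:
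\begin{align*}
Z&=[-3T,3T]\times I_3,\qquad D=[-T,T]\times[0,\tfrac49],\\
P_1&=\big([-4T,4T]\times(I_1\cup I_5\cup I_7)\big)\cup\big(\{4T-1\le|s|\le4T\}\times[\tfrac19,\tfrac89]\big),\\
P_2&=P_1\setminus\big((-T-1,T+1)\times I_1\big).
\end{align*}
Thus $P_1$ is a union of five rectangular \textbf{bands}. In $P_2$ the lowest band is cut into two.

\begin{figure}[h]
\centering
\begin{tikzpicture}[x=1.1cm,y=0.36cm]
\draw (-5.5,0)--(4.8,0) to[out=0,in=0,looseness=0.8] (4.8,9)--(-5.5,9);
\foreach \j in {1,5,7} \fill[gray!30] (-4,\j) rectangle (4,\j+1);
\fill[gray!30] (-4,1) rectangle (-3.6,8);
\fill[gray!30] (3.6,1) rectangle (4,8);
\draw (-3,3) rectangle (3,4);
\node at (2.4,3.5) {\footnotesize $Z$};
\draw[dashed] (-1,0) rectangle (1,4);
\node at (0,2.5) {\footnotesize $D$};
\draw[very thick] (-3.8,1.5)--(-1.7,1.5)--(-1.7,5.5)--(1.7,5.5)--(1.7,1.5)--(3.8,1.5)--(3.8,7.5)--(-3.8,7.5)--cycle;
\end{tikzpicture}
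\caption{The domain $\Sigma$, with $P_1$ shaded. The Hamiltonian $G$ acts in $Z$. The thick polygon is the arch used in Lemma~\ref{l:boundary}.}
\label{f:domain}
\end{figure}

Choose one-forms $\beta_1,\beta_2$ on $\Sigma$ with the following properties.
\begin{enumerate}
\item[(1)] $d\beta_i\le0$ everywhere, and $d\beta_i\le-b\,ds\wedge dt$ on $P_i$.
\item[(2)] Both forms restrict to zero on $\del\Sigma$. The form $\beta_1$ vanishes on $Z$, and $\beta_2$ vanishes on $Z\cup D$.
\item[(3)] For $s\le-5T$ both forms equal $k(s)\,dt$. Here $k$ is non-increasing, equals $N_0$ on $[-5T-1,-5T]$, and equals $N$ near $-\infty$.
\end{enumerate}
They exist for some $N_0$ depending only on $T$ and $b$, and for all $N\ge N_0$. Indeed, the complement of $Z$, or of $Z\cup D$, in $\Sigma\cap\{s>-5T\}$ is connected. Prescribe $d\beta_i$ there with compact support and total integral $-N_0$, and apply de Rham's theorem with compact supports relative to $\del\Sigma$.

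Let $\chi(s)$ be supported in $(-3T,3T)$, equal to $1$ on $[-2T,2T]$, and monotone on each side. For $\tau\in[0,2]$ put
\[
K_\tau=H\beta_\tau+\min(\tau,1)\,\chi(s)\,G_t\,dt,\qquad
\beta_\tau=\begin{cases}\beta_1&\text{if }\tau\le1,\\(2-\tau)\beta_1+(\tau-1)\beta_2&\text{if }\tau\ge1.\end{cases}
\]
We use $\tau\in[0,1]$ in Case I and $\tau\in[0,2]$ in Case II. The family is made smooth by a reparametrization near $\tau=1$.

Choose $\psi:\Sigma\to[0,1]$ with $\psi=1$ on $[-3T,3T]\times[0,\frac69]$, and with $\psi=0$ where $|s|\ge3T+1$ or $t\ge\frac79$. Let $J_z$ be a small generic $\tau$-dependent perturbation of $(\vp^{t\psi(s,t)})_*J$ that equals $J_t$ near $s=-\infty$. It has the following properties.
\begin{itemize}
\item $J_z$ is close to $\vp^t_*J$ on $[-3T,3T]\times[0,\frac69]$.
\item $J_z$ is close to $J$ outside $[-3T-1,3T+1]\times[\frac39,\frac79]$.
\item No $J_z$ has a sphere of negative Chern number and area at most $E_0$ in the relevant compact set.
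\end{itemize}

Let $\cP(\gamma,A)$ be the space of pairs $(\tau,u)$, where $u:(\Sigma,\del\Sigma)\to(M,L)$ solves
\[
\xi^{0,1}=0,\qquad\xi:=du-X_{K_\tau}(u),
\]
converges to the short chord $\gamma$, and represents the capping $A$ when its orientation is reversed. So $\int u^*\w=-\w(A)-\int\gamma^*\lambda$, and the expected dimension is $1-|\gamma,A|$. We consider only classes with $\w(A)\ge0$.

Write $|\xi|$ for $|\xi(\del_s)|=|\xi(\del_t)|$. The two terms of $K_\tau$ have disjoint supports in $\Sigma$, so Stokes' theorem gives
\begin{equation}\label{e:energy}
\int|\xi|^2\,ds\,dt+\int H(u)\,|d\beta_\tau|
=\cA(\gamma,A)+\min(\tau,1)\int\chi'(s)\,G_t(u)\,ds\,dt .
\end{equation}
The last term is at most $\|G\|=a$, and $\cA(\gamma,A)\le-\w(A)$. Hence
\begin{equation}\label{e:bounds}
\int|\xi|^2\,ds\,dt+\int H(u)\,|d\beta_\tau|\le a\qquad\text{and}\qquad\w(A)\le a .
\end{equation}

\subsection{Barriers}\label{s:barriers}

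Let $\bar r=\min(r,\rho)$, extended by $\rho$ to all of $M$. This function is Lipschitz and invariant under the flow of $H$, and $H\ge\bar r^2/2$. Below, $C$ denotes constants that do not depend on $T$, $b$, $N$ or the solution.

\begin{lem}\label{l:barrier}
For $b$ large the following holds for every solution. Each band of $P_1$ if $\tau\le1$, and each band of $P_2$ if $\tau\ge1$, contains a straight segment running along its whole length on which $\bar r\circ u<\rho/2$.
\end{lem}

We call such a segment a \textbf{barrier}.

\begin{proof}
Put $\varrho=\bar r\circ u$. Outside $Z$ the form $X_{K_\tau}$ is a multiple of $X_H$, so $|d\varrho|\le C|\xi|$ almost everywhere. By \eqref{e:bounds}, on each band we have $\int\varrho^2\le2a/b$ and $\int|d\varrho|^2\le C$. Bands have width at least $1/9$. By Fubini's theorem, some lengthwise segment has $\|\varrho\|_{L^2}^2\le C/b$ and $\|\varrho'\|_{L^2}\le C$. Its length is at least $1/2$, so on it
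\[
\sup\varrho^2\le2\|\varrho\|_{L^2}^2+2\|\varrho\|_{L^2}\|\varrho'\|_{L^2}\le Cb^{-1/2}.\qedhere
\]
\end{proof}

Fix such a $b$. For $\tau\ge1$, define
\[
v(s,t)=(\vp^t)^{-1}u(s,t)\quad\text{on }[-2T,2T]\times[0,\tfrac69].
\]
Then $v=u$ for $t\le\frac39$, and
\begin{equation}\label{e:gauge}
dv-X_{H\circ\vp^t}(v)\,\beta_\tau=(d\vp^t)^{-1}\xi .
\end{equation}
So $v$ solves a Floer equation for structures close to $J$. Its Hamiltonian term is $H\beta_\tau$ below $Z$, zero in $Z$, and $(H\circ\vp)\beta_\tau$ above $Z$.

Call $s\in[-2T,2T]$ \textbf{good} if $\int_0^1|\xi(s,t)|\,dt\le\sqrt{a/(T-1)}$. By \eqref{e:bounds}, every subinterval of length $T-1$ contains a good value.

By \eqref{e:gauge}, $|\del_t(\bar r\circ v)|\le C|\xi|$ for $t\le\frac49$. Likewise $|\del_t(\bar r\circ u)|\le C|\xi|$ for $t\ge\frac49$. Take $T$ so large that, for good $s$, each of these two functions varies by less than $\rho/2$ on the corresponding range of $t$. Comparing with the barriers, we obtain for $\tau\ge1$ and good $s$:
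\begin{align}
v(s,t)&\in\vp^{-1}(\cN_\rho)&&\text{for }\tfrac49\le t\le\tfrac69,\label{e:upper}\\
v(s,t)&\in\cN_\rho&&\text{for }0\le t\le\tfrac49,\text{ if }\tau=1\text{ or }|s|\ge T+1.\label{e:lower}
\end{align}

\begin{lem}\label{l:empty}
For $T$ large there is no solution with $\tau=1$ in Case I, and none with $\tau=2$ in Case II.
\end{lem}

\begin{proof}
Take a good $s\in[-T,T]$. If $\tau=1$, then $v(s,\frac49)$ lies in $\cN_\rho\cap\vp^{-1}(\cN_\rho)$. In Case I this set is empty by \eqref{e:rho}.

If $\tau=2$, then $\beta_\tau$ vanishes on $\{s\}\times[0,\frac49]$. By \eqref{e:gauge}, the image of this segment under $v$ has length at most $C/\sqrt{T-1}$. It starts on $L$. In Case II it ends outside $B$, by \eqref{e:upper} and \eqref{e:rho}. This is impossible for large $T$, because the closure of $L$ lies in the interior of $B$.
\end{proof}

Fix such a $T$. This also fixes $N_0$.

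\begin{lem}\label{l:boundary}
Every solution maps $\del\Sigma$ into the compact subset $\{|y|\le\sigma/2\}$ of $L$.
\end{lem}

\begin{proof}
Cut off the end of $\Sigma$ along a slice that is mapped into $\cN_\rho$. What remains of $\del\Sigma$ is one arc, mapped into $L$, with ends in $W$. Recall that $\cN_{2\rho}\subset W\cup(M\setminus B)$.

Suppose $\tau\le1$. The barriers in the bands over $I_1$ and $I_7$ and in the two vertical bands bound a rectangle. It contains $Z$ and the region where $J_z$ is not close to $J$. Let $S$ be the complement of its interior. On $S$ the map $u$ is holomorphic over $B\setminus W$, with area at most $a$ there. The new boundary is mapped into $\cN_\rho$. So Lemma~\ref{l:confine}(a) applies.

Suppose $\tau>1$, so that we are in Case II. Choose good values $s_-\in[-2T,-T-1]$ and $s_+\in[T+1,2T]$. The six barriers and the lines $s=s_\pm$ bound the arch drawn in Figure~\ref{f:domain}. Let $S$ be the complement of its interior.

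On the notch under the arch, where $s_-\le s\le s_+$, replace $u$ by $v$. The notch is attached to the rest of $S$ only where $t\le\frac29$, and there $u=v$. So the result is a smooth map on $S$. By \eqref{e:rho}, the function $H\circ\vp$ is constant near $B$. By \eqref{e:gauge}, the new map is therefore holomorphic over $B\setminus W$ for $\eps$-standard structures, with area at most $\int|\xi|^2\le a$ there.

By Lemma~\ref{l:barrier}, \eqref{e:upper} and \eqref{e:lower}, the sides of the arch are mapped into $\cN_\rho\cup\vp^{-1}(\cN_\rho)$. This set lies in $W\cup(M\setminus B)$. So Lemma~\ref{l:confine}(a) applies again.
\end{proof}

\subsection{Proof of Proposition~\ref{p:primitive}}

\subsubsection{The length bound}

Put $\ell_0=N_0\rho+2\sqrt a+\kappa$, which does not depend on $N$. For any solution, \eqref{e:bounds} gives $s_1\in[-5T-1,-5T]$ with $\int_0^1|\del_su(s_1,t)|^2\,dt\le a$. By Lemma~\ref{l:length}(b) and (c),
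\[
\cB_{k(s)}(u(s,\cdot))\le N_0\rho+2\sqrt a+8a/\rho\le\ell_0-1\qquad\text{for all }s\le s_1 .
\]
By Lemma~\ref{l:length}(a), the chord $\gamma$ has $\ell(\gamma)\le\ell_0$. So does every chord at which a sequence of solutions breaks. All these chords are short, because $N$ is large for $\ell_*\ge\ell_0$.

\subsubsection{The solutions with $\tau=0$}

Suppose that $\xi\equiv0$. Then $\bar r\circ u$ is constant on $\Sigma\setminus Z$. Where $d\beta_\tau\ne0$, the equation $du=X_H(u)\beta_\tau$ forces $X_H(u)=0$. Since $\gamma$ is short, it follows that $u\equiv q_0$ outside $Z$. In $Z$ we have $\del_su=0$, so $u\equiv q_0$ everywhere.

For $\tau>0$ this would force $X_{G_t}(q_0)=0$ for all $t$. Then $q_0\in\vp^{-1}(Q)$, which is excluded in both cases. So every solution with $\tau>0$ has $\xi\not\equiv0$, and a generic choice of $J_z$ makes it regular.

For $\tau=0$, the right side of \eqref{e:energy} is $\cA(\gamma,A)\le0$. Hence $\xi\equiv0$. The only solution is the constant one at $q_0$, and it lies in $\cP(\one)$. Its linearized equation is the Floer equation in $T_{q_0}M$ for the quadratic Hamiltonian $\frac12|p|^2\beta_1$, with boundary on $T_{q_0}L$. The same energy identity shows that its kernel is zero. Its index is zero, so the constant solution is regular.

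\subsubsection{The count}

By \eqref{e:bounds}, Lemma~\ref{l:boundary} and the length bound, the spaces $\cP(\gamma,A)$ are compact up to bubbling and breaking at short chords. Lemma~\ref{l:confine}(b) excludes bubbles at the boundary. In dimensions at most one, sphere bubbles are excluded as in Proposition~\ref{p:compact}. So there are finitely many solutions in total with $|\gamma,A|=1$ and $\w(A)\ge0$. Define
\[
Y=\sum_{|\gamma,A|=1,\ \w(A)\ge0}\#\cP(\gamma,A)\cdot(\gamma,A).
\]
By \eqref{e:bounds} and the length bound, $Y\in C^{\ell_0}$.

Now let $(\gamma,A)$ be a generator of degree zero. By Lemma~\ref{l:empty}, the compactified one-manifold $\cP(\gamma,A)$ has no boundary at the final value of $\tau$. At $\tau=0$ it has one boundary point if $(\gamma,A)=\one$, and none otherwise. Its remaining boundary points are pairs consisting of a rigid solution in some $\cP(\gamma',A')$ and a strip of index one with positive end $(\gamma',A')$ and negative end $(\gamma,A)$. By Lemma~\ref{l:gap}, $\w(A')\ge\w(A)\ge0$. So these pairs are exactly the ones counted by the coefficient of $(\gamma,A)$ in $dY$. Therefore $dY=\pm\one$, and we replace $Y$ by $-Y$ if necessary. \qed

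\section*{Index of notation}

\begin{tabular}{ll}
$a$, $E_0$ & The Hofer norm of $G$, and an energy bound with $a<E_0<R/2$\\
$L$, $W$ & The disk and the slab of Lemma~\ref{l:confine}\\
$\cN_\rho$, $H$ & The neighborhood $\{r\le\rho\}$ of $Q$, and a Hamiltonian equal to $r^2/2$ on it\\
$\hbar$, $\kappa$ & Bounds for the loss of area under $d_1$ and the gain of length under $d$\\
$C^\ell$, $\one$ & The span of capped chords of length at most $\ell$, and the constant chord\\
$\cB_k$ & The length functional of Lemma~\ref{l:length}
\end{tabular}

\end{document}
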